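\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ch}{\mathrm{c}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\rk}{rk}

\title{The connectivity of the set of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact connectivity of the set $E$ of entangled states on $\C^m\otimes\C^n$ for all $m,n\geq 2$. With $c=(m-1)(n-1)$, the first nonzero homotopy group of $E$ has degree $c^2+c-1$, $c^2+c$ or $c^2+c+1$, according to the parities of $m$, $n$ and $\binom{m+n-2}{m-1}$; the previous lower bound was $2c-1$. For $m=2$ we show that $E$ is homotopy equivalent to the space of non-normal $n\times n$ matrices. For all $m,n$ we also find a nonzero rational homology class in degree $cmn-1$.
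\end{abstract}
\maketitle

\section{Introduction}

Our subject is the topology of the set of entangled states of a bipartite quantum system. Fix $m,n\geq2$ and let $V=\C^m\otimes\C^n$. A \emph{state} is a positive semidefinite operator on $V$ of trace one. It is \emph{separable} if it is a convex combination of orthogonal projectors onto lines spanned by product vectors $u\otimes v$. The entangled states form the set
$$E=\{\text{states}\}\setminus\{\text{separable states}\}.$$
The product vectors make up the Segre variety $X=\PP^{m-1}\times\PP^{n-1}\subset\PP(V)$, whose codimension and degree are
$$c=(m-1)(n-1)\quad\text{and}\quad\delta=\binom{m+n-2}{m-1}.$$

Illmer, Netzer and Wolf \cite{INW} proved that $E$ is path-connected, that it is homotopy equivalent to $\R\mathrm{P}^3$ for two qubits, and that in all other cases its homotopy groups vanish in degrees $1,\ldots,2c-2$. By computing an Euler characteristic they also showed that $E$ always has nonzero reduced homology, in some degree below $(mn)^2-3$. This leaves open the question of where the topology of $E$ begins. We answer it for all $m$ and $n$: the least $r$ such that $\pi_r(E)\neq0$ is
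\begin{equation}\label{eq:main}
r=\begin{cases}
c^2+c-1&\text{if $\delta+c$ is odd},\\
c^2+c&\text{if $\delta+c$ is even and $m,n$ are both odd},\\
c^2+c+1&\text{otherwise}.
\end{cases}
\end{equation}
In the first two cases $\pi_r(E)=\Z_2$, with the single exception of two qutrits, where $\pi_{20}(E)=\Z_3$. By Lucas' theorem, the first case occurs exactly when $m$ and $n$ are both even or when the binary expansions of $m-1$ and $n-1$ have no digit $1$ in the same place. In particular it includes all systems with $m=2$.

\begin{ex}[Small systems]
The following table compares $r$ with the lower bound $2c-1$ of \cite{INW}.
$$\begin{array}{c|cccccccc}
(m,n)&(2,2)&(2,3)&(2,4)&(3,3)&(3,4)&(3,5)&(4,4)&(5,5)\\ \hline
2c-1&1&3&5&7&11&15&17&31\\
r&1&5&11&20&43&71&89&272
\end{array}$$
\end{ex}

To prove (\ref{eq:main}) we use Alexander duality, as in \cite{INW,IN}, to pass from $E$ to the singular separable operators. We then exchange them, one rank at a time, for the Hermitian forms that annihilate them. The result is a space of Hermitian operators with separable negative part and with bounds on both inertia indices. Comparing two sets through an incidence set with convex fibres, filtered by the inertia index, is a technique used for real quadrics in \cite{AL,Le}. For a suitable choice of the two bounds, the top cohomology of our space is governed by configurations of about $c$ product vectors, with coefficients in the sign representation, as in Vassiliev's resolutions of discriminants \cite{Va}.

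The vanishing below degree $c^2+c-1$ follows from a dimension estimate. It is the Hermitian counterpart of one that Illmer and Netzer \cite{IN} proved over the reals, for nonnegative forms that are not sums of squares. Most of our work concerns the next three degrees. There the three cases of (\ref{eq:main}) are separated by the parity of $\delta+c$ and by the class modulo two of a divisor of linearly dependent product vectors.

When one party is a qubit we obtain the whole homotopy type:
\begin{equation}\label{eq:normal}
E\simeq\{F\in\C^{n\times n}\mid FF^*\neq F^*F\},\qquad m=2.
\end{equation}
It follows that $E$ then has the rational homology of the sphere $S^{2n(n-1)-1}$.

\begin{ex}[Small systems, continued]
For a qubit and a qutrit, (\ref{eq:normal}) gives all the nonzero reduced homology groups of $E$:
$$H_5=\Z_2,\qquad H_6=H_7=H_9=\Z_3,\qquad H_{11}=\Z.$$
\end{ex}

The rational class of the qubit case has an analogue in all dimensions:
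\begin{equation}\label{eq:rational}
H_{cmn-1}(E;\Q)\neq0,\qquad m,n\geq2.
\end{equation}
We do not compute the full homology of $E$ for $m,n\geq3$. In the third case of (\ref{eq:main}) we show that $\pi_r(E)$ surjects onto $\Z_2$, without identifying the group.

Section 2 fixes the notation, and Section 3 constructs the space of Hermitian operators mentioned above. Section 4 computes the homology of $E$ through degree $c^2+c-1$. Section 5 studies linear dependence among product vectors, and Section 6 uses this to finish the proof of (\ref{eq:main}). We prove (\ref{eq:normal}) in Section 7. The proof of (\ref{eq:rational}) needs mixed Hodge theory and is given in the Appendix.

\section{Notation}

We set $N=mn$ and $d=\dim X=m+n-2$, so that $N=c+d+1$. Dimensions of algebraic varieties are complex, and dimensions of manifolds and chains are real. A point $x\in X$ is regarded as a line in $V$. We write $p_x$ for the orthogonal projector onto it and $T_x\subset V$ for the tangent space to the cone over $X$; if $x$ is spanned by $u\otimes v$, then $T_x=u\otimes\C^n+\C^m\otimes v$. The hyperplane classes of the two factors of $X$ are $h_1,h_2$, and $h=h_1+h_2$. Thus $\ch_1(X)=mh_1+nh_2$.

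For a subspace $U\subseteq V$ we put $X_U=X\cap\PP(U)$; this set is nonempty if $\dim U>c$. Let $\Pos$ be the cone of positive semidefinite operators on $V$, and $\Sep\subset\Pos$ the convex cone generated by the $p_x$. The elements of $\Sep$ with image in $U$ form the cone $\Sep(U)$, which is generated by the $p_x$ with $x\in X_U$.

Let $G$ be the Grassmannian of subspaces $\Lambda\subset V$ of dimension $c+1$. We set
$$g=\dim G=(c+1)d,\qquad \tau=2g+c+d^2,$$
so that $N^2-2-\tau=c^2+c-1$. A general subspace of dimension $c+2$ cuts $X$ in an irreducible curve that spans it. By the general position theorem \cite[III.1]{ACGH}, a general $\Lambda\in G$ meets $X$ transversally in $\delta$ points, any $c+1$ of which are linearly independent. We call $G_0$ the Zariski open set of all such $\Lambda$. It is invariant under $GL_m\times GL_n$.

Coefficients are integral unless indicated. We write $H_c^*$ for cohomology with compact supports and $H^{BM}_*$ for Borel--Moore homology, and $\Z^-$ is the sign representation of the symmetric group $\Sym_j$. We use three standard facts about locally compact semialgebraic sets. A nonzero closed convex cone containing no line has $H_c^*=0$. If all fibres of a map have $H_c^*=0$, so does its source. If $H_c^i$ vanishes on all strata of a finite filtration by closed subsets, it vanishes on the whole space.

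\section{An auxiliary construction}

For $p,q\geq0$ consider the closed semialgebraic set
$$\M_{p,q}=\{(A,\sigma)\in\Pos\times\Sep\mid A\sigma=0,\ X_{\ker A}\neq\emptyset,\ \rk A\leq p,\ \rk\sigma\leq q\}.$$
A pair $(A,\sigma)$ is determined by the Hermitian operator $A-\sigma$, and the two ranks are its positive and negative inertia indices.

\begin{lemma}\label{duality}
If $p+q=N-1$, then $\tilde H_i(E)\cong H_c^{N^2-2-i}(\M_{p,q})$ for all $i$ and any coefficients.
\end{lemma}

\begin{proof}
We have $\Pos\setminus\Sep\cong E\times\R$. Since the identity $I$ is separable, the homotopy $\rho\mapsto\rho-t\lambda_{\min}(\rho)I$, $0\leq t\leq1$, retracts $\Pos\setminus\Sep$ onto $\partial\Pos\setminus\Sep$. Projection along $I$ identifies $\partial\Pos$ with $\R^{N^2-1}$, and $\partial\Pos\cap\Sep\cong\M_{0,N-1}$. So the case $p=0$ is Alexander duality.

It remains to show that for $p+q=N$ and $p,q\geq1$ the closed subsets $\M_{p-1,q}$ and $\M_{p,q-1}$ have the same $H_c^*$ as $\M_{p,q}$. On $\M_{p,q}\setminus\M_{p-1,q}$ we have $\dim\ker A=q$, so the fibre of the projection to $A$ is the whole cone $\Sep(\ker A)$, which is nonzero. On $\M_{p,q}\setminus\M_{p,q-1}$ we have $\dim\ker\sigma=p$ and $\sigma\neq0$, so the fibre of the projection to $\sigma$ is the cone of all positive semidefinite operators on $\ker\sigma$. Hence both differences have $H_c^*=0$.
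\end{proof}

Let $B$ be a complex variety carrying an algebraic family of subspaces $U_b\subseteq V$. We define
\begin{align*}
\Sep_q(B)&=\{(b,\sigma)\mid\sigma\in\Sep(U_b),\ \rk\sigma\leq q\},\\
Y_j(B)&=\{(b,x_1,\ldots,x_j)\mid x_1,\ldots,x_j\in X_{U_b}\text{ are linearly independent}\}.
\end{align*}
The next lemma adapts the induction of \cite[Section 3]{IN}.

\begin{lemma}\label{bound}
If $\dim Y_j(B)\leq y$ for $0\leq j\leq q$, then $H_c^i(\Sep_q(B))=0$ for $i>2y+q$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$ we have $\Sep_0(B)=B=Y_0(B)$. For $q>0$ it suffices to treat $\Sep_q(B)\setminus\Sep_{q-1}(B)$. The map $(b,\sigma)\mapsto(b,\operatorname{im}\sigma)$ sends this set onto the constructible set of pairs $(b,U)$ in which $U\subseteq U_b$ has dimension $q$ and is spanned by product vectors. Stratify the latter set by locally closed subvarieties $B'$, each carrying the family $U$.

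The preimage of $B'$ is $\Sep_q(B')\setminus\Sep_{q-1}(B')$. The fibres of $\Sep_q(B')\to B'$ are the nonzero cones $\Sep(U)$, so $H_c^i$ of this preimage equals $H_c^{i-1}(\Sep_{q-1}(B'))$. Every independent tuple in $X_U$ extends to a basis of $U$ consisting of product vectors, so $\dim Y_j(B')\leq\dim Y_q(B)\leq y$. The inductive hypothesis now applies to $B'$.
\end{proof}

From now on $\M=\M_{d,c}$. For a Zariski open set $G'\subseteq G$ we denote by $\M'$ the open subset of $\M$ on which $\ker A\in G'$.

\begin{propo}\label{reduction}
We have $\tilde H_i(E)=0$ for $i<c^2+c-1$. Moreover, let $k\in\{1,2\}$ and suppose that $\dim Y_j(G\setminus G')\leq g-k$ for all $j\leq c$. Then
$$H_{c^2+c-1+i}(E)\cong H_c^{\tau-i}(\M'),\qquad 0\leq i<k.$$
\end{propo}

\begin{proof}
For $0\leq e\leq d$ let $G^e$ be the Grassmannian of subspaces of dimension $c+1+e$. The part of $\M$ where $\ker A\in G^e$ is a bundle over $\Sep_c(G^e)$. Its fibre is the cone of positive definite operators on a space of dimension $d-e$, an open cell of dimension $(d-e)^2$. The bundle is orientable because the unitary group is connected.

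For $j\leq c$ the variety $Y_j(G^e)$ is a Grassmann bundle over an open subset of $X^j$, of dimension
$$jd+(c+1+e-j)(d-e)\leq cd+(e+1)(d-e).$$
By Lemma \ref{bound}, this part of $\M$ has no $H_c^*$ above degree
$$2cd+2(e+1)(d-e)+c+(d-e)^2=\tau-e(e+2).$$
So $H_c^i(\M)=0$ for $i>\tau$. In the same way, the part where $\ker A\in G\setminus G'$ has no $H_c^*$ above degree $\tau-2k$. Hence $H_c^i(\M\setminus\M')=0$ for $i\geq\tau-k$, and $H_c^i(\M')\cong H_c^i(\M)$ for $i>\tau-k$. Both claims now follow from Lemma \ref{duality}.
\end{proof}

For $j\leq c$ the variety $Y_j(G)$ is smooth and irreducible of dimension $g$, and it dominates $G$. So every nonempty $G'$ satisfies the hypothesis with $k=1$.

\section{A formula for the homology in degree $c^2+c-1$}

In this section $c\geq2$. We call a Zariski open set $G'\supseteq G_0$ \emph{admissible} if the following holds for every $\Lambda\in G'$: the set $X_\Lambda$ is finite, its subsets with at most $c$ elements are independent, and no $c+2$ of its points lie in a subspace of dimension $c$. The set $G_0$ is admissible.

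Let $G'$ be admissible and $(A,\sigma)\in\M'$. The points of $X$ in the image of $\sigma$ either form a basis of it, or are $c+1$ points any $c$ of which form a basis. In both cases their projectors are linearly independent. So there is a unique expression
$$\sigma=t_1p_{x_1}+\cdots+t_jp_{x_j},\qquad t_i>0,\quad j\leq c+1,$$
with distinct $x_i\in X$. Let $\M'_j$ be the set where it has exactly $j$ terms.

The map $(A,x_1,\ldots,x_j,t_1,\ldots,t_j)\mapsto(A,\sum t_ip_{x_i})$, defined for $x_i\in X_{\ker A}$ and $t_i\geq0$, is proper. Its image $\M'_{\leq j}$ is therefore closed. Over $\M'_j$ its fibres are the orbits of $\Sym_j$. Hence for $j\leq c$ the stratum $\M'_j$ is a bundle with fibre $\R^{d^2}\times\R_{>0}^j$ over the connected complex manifold
$$B_j=Y_j(G')/\Sym_j.$$
It is a manifold of dimension $\tau-(c-j)$, and its orientation character is $\Z^-$.

\begin{lemma}\label{sequence}
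There is a spectral sequence converging to $H_c^*(\M'_{\leq c})$ whose first page consists of the groups
$$L_{j,p}=H_p(B_j;\Z^-),\qquad 0\leq j\leq c,$$
placed in total degree $\tau-(c-j)-p$. Its $s$-th differential goes from position $(j,p)$ to position $(j+s,p+s-1)$. For $p\leq1$, the classifying maps $L_{j,p}\to H_p(\Sym_j;\Z^-)$ carry the first differential to $\pm(\delta-j)$ times the map induced by $\Sym_j\subset\Sym_{j+1}$.
\end{lemma}

\begin{proof}
Take the spectral sequence of the filtration $\M'_{\leq j}$ and apply Poincar\'e duality on each stratum. It is natural for the open inclusion $G_0\subseteq G'$. Removing a proper subvariety from $B_j$ gives a surjection on $H_0$ and $H_1$ with any local coefficients, so for the last claim we may assume $G'=G_0$.

In that case $\M'\to G_0$ is a bundle whose fibre is $\R^{d^2}$ times the cone over the $(c-1)$-skeleton of the simplex with vertex set $X_\Lambda$. The first differential is induced by the simplicial coboundary. Up to sign, it is therefore the transfer to the $(\delta-j)$-sheeted covering of $B_j$ given by choosing one more point of $X_\Lambda$, followed by the map to $B_{j+1}$ that adds this point. The classifying map of this covering space to $B\Sym_{j+1}$ factors through $B_j\to B\Sym_j$. The transfer followed by the projection is multiplication by $\delta-j$, which proves the claim.
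\end{proof}

\begin{teo}\label{first}
Let $c\geq2$. Then $\tilde H_i(E)=0$ for $i<c^2+c-1$, and
$$H_{c^2+c-1}(E)=\begin{cases}\Z_2&\text{if $\delta+c$ is odd},\\0&\text{if $\delta+c$ is even}.\end{cases}$$
\end{teo}

\begin{proof}
Apply Proposition \ref{reduction} and Lemma \ref{sequence} with $G'=G_0$, for which $\M'=\M'_{\leq c}$. The group in question is the cokernel of $L_{c-1,0}\to L_{c,0}$. Since $Y_j(G_0)$ is connected, $L_{j,0}=H_0(\Sym_j;\Z^-)$. So $L_{c,0}=\Z_2$, and the image is generated by $\delta-c+1$.
\end{proof}

\section{Dependent product vectors}

To reach the next two degrees we need an admissible set that satisfies the hypothesis of Proposition \ref{reduction} with $k=2$.

A \emph{circuit} of length $s$ is a linearly dependent tuple $(x_1,\ldots,x_s)\in X^s$ whose proper subtuples are independent. Choose generators $u_i\otimes v_i$ of the lines $x_i$ with sum zero. Let $\mathsf U$ and $\mathsf V$ be the matrices with columns $u_i$ and $v_i$, and $P,Q\subseteq\C^s$ their row spaces. The relation says that $\mathsf U\mathsf V^T=0$, that is, $P\perp Q$ for the standard bilinear form. We call $(a,b)=(\dim P,\dim Q)$ the \emph{type} of the circuit. The circuit spans an $(s-1)$-dimensional subspace of a copy of $\C^a\otimes\C^b$, so
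$$a+b\leq s\leq ab+1.$$

\begin{lemma}\label{circuits}
\textup{(i)} The circuits of length $s$ and type $(a,b)$ form a set of dimension at most $(s-1)d-\kappa$, where
$$\kappa=(m-a)(s-a-1)+(n-b)(s-b-1)+(a-1)(b-1)+2-s.$$

\textup{(ii)} For $s<N$ the dependent tuples have codimension at least two in $X^s$.

\textup{(iii)} The circuits $(x_0,\ldots,x_c)$ of type $(m,n)$, if there are any, form a smooth irreducible variety of dimension $cd-1$. Along it the condition $x_0\subset\langle x_1,\ldots,x_c\rangle$ is transversal.

\textup{(iv)} The tuples in $X^{c+2}$ all of whose subtuples of length $c+1$ are circuits of type $(m,n)$ form a set of dimension at most $cd-2$.
\end{lemma}

\begin{proof}
(i) Choose in turn $P$, then $Q\subseteq P^\perp$, then the two matrices. This shows that the pairs $(\mathsf U,\mathsf V)$ of ranks $(a,b)$ with $\mathsf U\mathsf V^T=0$ form an irreducible variety of dimension $a(s-a)+b(s-a-b)+am+bn$. Each circuit comes from an $(s+1)$-dimensional family of such pairs. The difference is $(s-1)d-\kappa$.

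(ii) It suffices to show that $d+\kappa\geq2$ for circuits of length $s<N$. For type $(m,n)$ we have $d+\kappa=N+1-s$. For any other type, $s\leq ab+1$ and $s\geq a+b$ give
$$d+\kappa\geq(m-a)(s-a)+(n-b)(s-b)\geq(m-a)b+(n-b)a\geq2.$$

(iii) These circuits are the image of an open subset of the irreducible variety in (i). The stated condition is the vanishing of a section of a bundle of rank $d+1$, with fibre $\operatorname{Hom}(x_0,V/\langle x_1,\ldots,x_c\rangle)$. At a circuit, the image of its differential is $\sum T_{x_i}$ modulo $\langle x_1,\ldots,x_c\rangle$. For type $(m,n)$ we have $\sum T_{x_i}\supseteq\sum u_i\otimes\C^n=V$. So the zero set is smooth there, of dimension $(c+1)d-(d+1)$.

(iv) Let $s=c+2$. The linear relations of such a tuple form a plane. We may scale the generators so that it has a basis $(1,\ldots,1)$, $t=(t_1,\ldots,t_s)$. The $t_i$ are distinct, since any $c$ of the points are independent. Regard $t$ as a diagonal matrix. The row spaces have dimensions $m$ and $n$ and satisfy $Q\perp P+tP$. Write $\dim(P+tP)=m+e$; then $e\leq\min(m,s-m-n)$.

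Among all pairs $(M,P)$ with $M\in\C^{s\times s}$, those for which $M$ induces a map $P\to\C^s/P$ of rank $e$ have codimension $(m-e)(s-m-e)$. This condition is invariant under conjugation, and diagonal matrices with distinct entries form a slice transversal to the conjugacy classes. So the codimension is the same among the pairs $(t,P)$. The triples $(t,P,Q)$ therefore depend on at most
$$s+e(s-e)+n(s-m-e-n)\leq s+(m+n)(s-m-n)$$
parameters, because $e(s-n-e)\leq m(s-n-m)$. Choosing $\mathsf U$ and $\mathsf V$ adds $m^2+n^2$ parameters. Each tuple arises from a family of dimension $s+4$, where $4$ accounts for the basis of the plane of relations. This leaves $(m+n)s-2N-4=cd-2$ parameters.
\end{proof}

For the rest of this section $m,n\geq3$. We call an independent tuple $(x_1,\ldots,x_j)$ \emph{regular} if its span meets each $T_{x_i}$ only in $x_i$.

\begin{lemma}\label{regular}
For $j\leq c$ the tuples that are not regular have codimension at least two in $X^j$.
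\end{lemma}

\begin{proof}
Fix $x_1$, spanned by $u\otimes v$. Then $V/T_{x_1}=(\C^m/u)\otimes(\C^n/v)$ has dimension $c$. Projection from $T_{x_1}$ is defined on $X$ outside a set of codimension $\min(m,n)-1\geq2$, and there it is a submersion onto $\PP^{m-2}\times\PP^{n-2}$. The condition at $x_1$ says that the images of $x_2,\ldots,x_j$ are independent. Apply Lemma \ref{circuits}(ii) to this smaller Segre variety, with $s=j-1<c$.
\end{proof}

\begin{propo}\label{good}
There is an admissible set $G'$ with the following properties.

\textup{(i)} $\dim Y_j(G\setminus G')\leq g-2$ for $j\leq c$.

\textup{(ii)} For $j\leq c$ the manifold $Y_j(G')$ is simply connected, and $H_2(Y_j(G'))\to H_2(X^j)$ is onto.

\textup{(iii)} Every circuit of length $c+1$ contained in some $\Lambda\in G'$ has type $(m,n)$. The stratum $\M'_{c+1}$ is either empty or a connected nonorientable manifold of dimension $\tau-1$.
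\end{propo}

\begin{proof}
Let $\Lambda'$ be a general subspace of dimension $c+2$. Every hyperplane of $\Lambda'$ meets the curve $X_{\Lambda'}$ in a finite set. A hypersurface of $G$ meets every projective curve in $G$, so the closed set of those $\Lambda$ with infinite $X_\Lambda$ has codimension at least two.

Suppose next that $X_\Lambda$ is finite and contains a circuit of length $3\leq s\leq c+1$ and type $(a,b)$. The span of the circuit meets the Segre variety of $\C^a\otimes\C^b$ in a finite set, so $s\leq(a-1)(b-1)+2$. Together with $s\geq a+b$, this forces $a,b\geq3$. Hence $s-a-1$ and $s-b-1$ are at least two, and $\kappa\geq2$ unless $(a,b,s)=(m,n,c+1)$. A given circuit lies in a family of subspaces $\Lambda$ of dimension $(c+2-s)d$. By Lemma \ref{circuits}(i), the subspaces under consideration have codimension at least $\kappa$ in $G$. Similarly, those containing a tuple as in Lemma \ref{circuits}(iv) form a set of dimension at most $cd-2+d=g-2$.

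Let $G'$ be the complement of the closures of all the sets of codimension at least two found above. It is admissible, and the first assertion of (iii) holds. By Lemma \ref{circuits}(iii), the pairs consisting of $\Lambda\in G'$ and an ordered circuit of length $c+1$ in it form, if there are any, a connected complex manifold of complex dimension $g-1$. The stratum $\M'_{c+1}$ is a bundle with fibre $\R^{d^2}\times\R^{c+1}_{>0}$ over its quotient by $\Sym_{c+1}$, with orientation character $\Z^-$. This proves (iii).

For (i) we may assume $j\geq1$. Let $R_i\subset Y_j(G)$ be the hypersurface on which the determinant of $T_{x_i}/x_i\to V/\Lambda$ vanishes. Over the regular tuples it is a bundle whose fibre is a Schubert divisor, so by Lemma \ref{regular} it is irreducible. It contains a point with finite $X_\Lambda$: take independent points on the curve $X_{\Lambda'}$ and a hyperplane of $\Lambda'$ containing them and the tangent line at $x_i$.

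Suppose that $Y_j(G\setminus G')$ had a component $W$ of dimension $g-1$. Its image in $G$ has smaller dimension, so no point of $W$ is isolated in its fibre over $G$. Outside $\bigcup R_i$ all points are isolated in their fibres. So $W=R_i$ for some $i$, which contradicts the previous paragraph.

Finally, $Y_j(G')$ is obtained from $X^j$ by removing the dependent tuples, taking a Grassmann bundle, and removing $Y_j(G\setminus G')$. Both removed sets have real codimension at least four, so removing them changes neither $\pi_1$ nor $H_2$. This gives (ii).
\end{proof}

We fix this $G'$ and write the points of $B_c$ as $(\Lambda,S)$, where $S$ is a set of $c$ points. Let $\Delta\subset B_c$ be the closure of the locus where the span $\langle S\rangle$ contains a point of $X\setminus S$. For $\alpha\in H^2(X)$ let $\Sigma\alpha\in H^2(B_c)$ be its transfer along the $c$-sheeted covering given by choosing a point of $S$. The pullback of $\Sigma\alpha$ to $Y_c(G')$ is $\sum_i\pr_i^*\alpha$. By Proposition \ref{good}(ii), the map $\Sigma$ is injective, with integral coefficients and also modulo two.

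\begin{propo}\label{class}
The divisor $\Delta$ is empty if and only if $m=n=3$. If $\delta+c$ is even, then
$$[\Delta]=\Sigma\big((n-1)h_1+(m-1)h_2\big)\quad\text{in }H^2(B_c;\Z_2).$$
\end{propo}

\begin{proof}
By Lemma \ref{regular} we may restrict to the open subset $B\subset B_c$ where $S$ is regular, without changing $H^2$. Let $\pi:\mathcal X\to B$ be the family of blow-ups of $X$ at $S$, with exceptional divisor $\mathcal E$, and let $\mathcal Q$ be the bundle with fibre $V/\langle S\rangle$. Projection from $\langle S\rangle$ is given by a section of $\pi^*\mathcal Q\otimes\mathcal O(h-\mathcal E)$. By regularity it has no zeros on $\mathcal E$, so its zeros are the points of $X\setminus S$ in $\langle S\rangle$. They are transversal by Lemma \ref{circuits}(iii), and by admissibility $\pi$ maps them bijectively onto $\Delta\cap B$. Thus
$$[\Delta]=\pi_*\big((h-\mathcal E)^{d+1}\big)+\ch_1(\mathcal Q)\,\pi_*\big((h-\mathcal E)^d\big).$$

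Under the blow-down, $(-\mathcal E)^k$ pushes forward to zero for $0<k<d$, to minus the class of the centre for $k=d$, and to $\ch_1(X)$ on the centre for $k=d+1$ \cite[Corollary 4.2.2]{Fu}. Hence
$$[\Delta]=\Sigma\big(\ch_1(X)-(d+1)h\big)+(\delta-c)\,\ch_1(\mathcal Q).$$
Since $d+1=m+n-1$, this gives the formula modulo two.

On the ordered covering $\ch_1(\mathcal Q)=\sum_i\pr_i^*h$, so $[\Delta]$ pulls back to
$$\sum_i\pr_i^*\big((\delta-N+m)h_1+(\delta-N+n)h_2\big).$$
This class is nonzero if $m\neq n$. It is also nonzero if $m=n\geq4$, because then $\binom{2n-2}{n-1}>n^2-n$. For $m=n=3$ there is no circuit of length $5$ and type $(3,3)$, so $\Delta$ is empty.
\end{proof}

\section{The even case}

Suppose now that $\delta+c$ is even. If $c$ were odd, then $m$ and $n$ would be even and so would $\delta$. Hence $c$ and $\delta$ are both even, and $m,n$ are not both even. Also $m,n\geq3$, because $\delta=c+1$ when one party is a qubit. So either $m=n=3$ and $c=4$, or $c\geq6$.

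\begin{teo}\label{even}
Let $\delta+c$ be even. Then
$$H_{c^2+c}(E)=\begin{cases}\Z_3&\text{if $m=n=3$},\\ \Z_2&\text{if $m,n$ are odd and not both equal to $3$},\\0&\text{if $m+n$ is odd}.\end{cases}$$
In the last case $H_{c^2+c+1}(E)\otimes\Z_2\neq0$.
\end{teo}

We first record two facts needed for the proof. The first is that
\begin{equation}\label{eq:sign}
H_1(\Sym_j;\Z^-)=\Z_3\quad(j=3,4),\qquad H_1(\Sym_j;\Z^-)=0\quad(j\geq5).
\end{equation}
Indeed, by the Coxeter presentation this group is the lattice of vectors with coordinate sum zero in $\bigoplus_{i<j}\Z e_i$, modulo the elements $3(e_i-e_{i+1})$ and $2(e_i-e_k)$ for $|i-k|\geq2$.

The second is the existence of a cycle.

\begin{lemma}\label{cycle}
Let $\delta+c$ be even, and let $D\subset X$ be an irreducible divisor of even degree. Then $\M$ contains a semialgebraic Borel--Moore cycle $z$ modulo two, of dimension $\tau-2$, with the following properties. Its restriction to $\M'$ is supported in $\M'_{\leq c}$, and its restriction to $\M'_c$ is Poincar\'e dual to $\Sigma[D]\in H^2(B_c;\Z_2)$.
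\end{lemma}

\begin{proof}
Let $W\subset D\times X^c\times G$ be the closure of the set of $(y,x_1,\ldots,x_c,\Lambda)$ such that $y,x_1,\ldots,x_c$ span $\Lambda$. It is an irreducible projective variety of dimension $g-1$. At its general point $\Lambda\in G_0$, because $GL_m\times GL_n$ preserves $G_0$ and acts transitively on $X$.

Adjoin to each point of $W$ weights $t\in[0,\infty)^c$ and an operator $A\in\Pos$ vanishing on $\Lambda$, and divide by $\Sym_c$. We obtain a semialgebraic set $C$ of dimension $2g-2+c+d^2=\tau-2$ with a proper map
$$\phi:C\to\M,\qquad\phi=\Big(A,\sum t_ip_{x_i}\Big).$$
Let $z=\phi_*[C]$. Outside a subset of codimension two, $C$ is a manifold with boundary, and the boundary has two faces.

On the first face one weight $t_i$ is zero, and $\phi$ factors through the map forgetting $x_i$. The general fibre of this map consists of the $\delta-c$ points of $X_\Lambda$ other than $y$ and the remaining $x_k$.

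On the second face $\ker A$ has dimension $c+2$, and $\phi$ factors through the map forgetting $(y,\Lambda)$. For general $A$ and general $x_i\in X_{\ker A}$, the subspace $\ker A$ meets $D$ in $\deg D$ points. Each of them is independent of the $x_i$ and determines $\Lambda$. So the general fibre has $\deg D$ points. Both numbers are even, and therefore $z$ is a cycle.

The assertion about the support is clear. On $\M'_c$ the cycle $z$ is the preimage of the divisor of $B_c$ on which a point of $X_\Lambda\setminus S$ lies in $D$. The divisor on which a point of $S$ lies in $D$ has class $\Sigma[D]$. The sum of these two divisors is the pullback of the Chow divisor $\{\Lambda\mid\PP(\Lambda)\cap D\neq\emptyset\}$. No multiplicities occur, because $B_c\to G'$ has finite fibres and is \'etale over $G_0$. The class of the Chow divisor is $\deg D$ times the Pl\"ucker class, which is zero modulo two.
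\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Take $G'$ as in Proposition \ref{good}. By Proposition \ref{reduction},
$$H_{c^2+c}(E)\cong H_c^{\tau-1}(\M').$$
In Lemma \ref{sequence} we now have $L_{j,p}=H_p(\Sym_j;\Z^-)$ for $p\leq1$, since $\pi_1(B_j)=\Sym_j$. The numbers $\delta-c+1$ and $\delta-c+3$ are odd. So the differential $L_{c-1,0}\to L_{c,0}$ is bijective and $L_{c-3,0}\to L_{c-2,0}$ is onto. The only terms of total degree at least $\tau-2$ that can survive are $L_{c,1}$, in degree $\tau-1$, and $L_{c-1,1}$ and $L_{c,2}$, in degree $\tau-2$.

Let $m=n=3$, so that $c=4$ and $\delta=6$. By (\ref{eq:sign}) we have $L_{4,1}=\Z_3$. The differential $L_{3,1}\to L_{4,1}$ is divisible by $\delta-3=3$, so it is zero. By Proposition \ref{class} we have $\M'=\M'_{\leq c}$. Hence $H_{20}(E)=\Z_3$.

Now let $c\geq6$. Then $L_{c,1}=L_{c-1,1}=0$ by (\ref{eq:sign}). It follows that $H_c^{\tau-1}(\M'_{\leq c})=0$ and that $L_{c,2}\to H_c^{\tau-2}(\M'_{\leq c})$ is onto. By Propositions \ref{good} and \ref{class}, the open stratum $\M'_{c+1}$ is a nonempty connected nonorientable manifold. So evaluation on its fundamental class modulo two gives $H_c^{\tau-1}(\M'_{c+1})\cong\Z_2$. The long exact sequence of $\M'_{\leq c}\subset\M'$ yields an exact sequence
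$$H_2(B_c;\Z^-)\xrightarrow{\ \beta\ }\Z_2\longrightarrow H_c^{\tau-1}(\M')\longrightarrow0,$$
where $\beta$ is evaluation on $\partial[\M'_{c+1}]$.

A point of $\M'_c$ with regular $S$ lies in the closure of $\M'_{c+1}$ exactly when $\langle S\rangle$ contains a further point $x_0\in X$. This $x_0$ is unique, and the adjacent part of $\M'_{c+1}$ is the single half-space obtained by giving it a positive weight. So the restriction of $\partial[\M'_{c+1}]$ to $\M'_c$ is the preimage of $\Delta$, and $\beta$ is evaluation of $[\Delta]$ modulo two.

If $m$ and $n$ are odd, then $\beta=0$ by Proposition \ref{class}, and $H_{c^2+c}(E)=\Z_2$. Otherwise we may assume that $m$ is odd and $n$ is even, so that $[\Delta]=\Sigma h_1$ modulo two. By Proposition \ref{good}(ii) this class is nonzero on the image of some element of $H_2(Y_c(G'))$. So $\beta$ is onto and $H_{c^2+c}(E)=0$.

It remains to prove the last assertion, with $m$ odd and $n$ even. Let $D=\PP^{m-1}\times\PP^{n-2}$, a divisor of class $h_2$. Its degree $\delta-\binom{m+n-3}{m-2}$ is even, because $m+n-3$ is even and $m-2$ is odd. Let $z$ be the cycle of Lemma \ref{cycle}, and suppose that its class vanishes in $\M$, hence in $\M'$. With $\Z_2$ coefficients there is an exact sequence
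$$H^{BM}_{\tau-1}(\M'_{c+1})\longrightarrow H^{BM}_{\tau-2}(\M'_{\leq c})\longrightarrow H^{BM}_{\tau-2}(\M').$$
So the class of $z$ in $\M'_{\leq c}$ is either $0$ or $\partial[\M'_{c+1}]$. Restricting to $\M'_c$ gives $\Sigma h_2\in\{0,\Sigma h_1\}$, which contradicts the injectivity of $\Sigma$. Thus $H_c^{\tau-2}(\M;\Z_2)\neq0$, and Lemma \ref{duality} gives $H_{c^2+c+1}(E;\Z_2)\neq0$. Since $H_{c^2+c}(E)=0$, this group is $H_{c^2+c+1}(E)\otimes\Z_2$.
\end{proof}

\begin{coro}
Formula (\ref{eq:main}), with the groups stated after it, holds for all $m,n\geq2$.
\end{coro}

\begin{proof}
For two qubits $E\simeq\R\mathrm{P}^3$, and otherwise $E$ is simply connected \cite{INW}. Apply the Hurewicz theorem to Theorems \ref{first} and \ref{even}.
\end{proof}

\section{Qubit--qudit systems}

In this section $m=2$, and $\mathcal N\subset\C^{n\times n}$ is the set of normal matrices.

\begin{teo}\label{qubit}
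The set $E$ is homotopy equivalent to $\C^{n\times n}\setminus\mathcal N$.
\end{teo}

\begin{proof}
Write operators on $V$ as $2\times2$ block matrices. Let $E'\subset\Pos\setminus\Sep$ be the subset where the upper left block is positive definite, and let $\epsilon(\rho)$ be half the distance from $\rho$ to $\Sep$ in the operator norm. The homotopy $\rho\mapsto\rho+t\epsilon(\rho)I$ preserves both $\Pos\setminus\Sep$ and $E'$, and at $t=1$ it lands in $E'$. So $E\simeq E'$.

Taking the Schur complement, we write each element of $E'$ uniquely and continuously as
$$(I\otimes P)\,\rho(F,C)\,(I\otimes P),\qquad\rho(F,C)=\begin{pmatrix}I&F\\F^*&F^*F+C\end{pmatrix},$$
with $P$ positive definite and $C$ positive semidefinite. Separability does not depend on $P$. For $0\leq t\leq1$ the difference $\rho(F,C)-\rho(F,tC)$ is separable, so if $\rho(F,C)$ is entangled, so is $\rho(F,tC)$. Hence $E'$ deformation retracts onto the set of entangled operators of the form $\rho(F,0)$.

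It is known that $\rho(F,0)$ is separable exactly when $F$ is normal \cite{KCKL}; we recall the argument. If $F=\sum z_ju_ju_j^*$ in an orthonormal basis, then
$$\rho(F,0)=\sum_j\begin{pmatrix}1&z_j\\\bar z_j&|z_j|^2\end{pmatrix}\otimes u_ju_j^*$$
is separable. Conversely, if $\rho(F,0)$ is separable, it remains positive semidefinite when its off-diagonal blocks are exchanged. This gives $F^*F\geq FF^*$, and equality follows by taking traces.
\end{proof}

\begin{coro}
For $m=2$ the set $E$ has the rational homology of $S^{2n(n-1)-1}$.
\end{coro}

\begin{proof}
Alexander duality gives $\tilde H_i(E)\cong H_c^{2n^2-1-i}(\mathcal N)$. We compute the right-hand side by the argument that Baird \cite{Ba} used for commuting elements of compact groups. Let $\mathrm{Fl}_n$ be the manifold of orthogonal decompositions of $\C^n$ into $n$ ordered lines. Diagonalization gives a proper surjection $(\mathrm{Fl}_n\times\C^n)/\Sym_n\to\mathcal N$. Its fibres are products of spaces $\mathrm{Fl}_k/\Sym_k$, which have the rational cohomology of a point. Hence $H_c^i(\mathcal N;\Q)=H^{i-2n}(\mathrm{Fl}_n;\Q)^{\Sym_n}$, which is $\Q$ for $i=2n$ and zero otherwise.
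\end{proof}

\begin{example}[A qubit and a qutrit]
Let $n=3$ and stratify $\mathcal N$ by the multiplicities $(k_1,\ldots,k_s)$ of the ordered eigenvalues of $F+F^*$. Each stratum is $\R^s$ times a vector bundle of rank $\sum k_i^2$ over a flag manifold. The Thom isomorphism turns the first page of the resulting spectral sequence into
$$H^*(\mathrm{pt})\longrightarrow H^*(\PP^2)\oplus H^*(\PP^2)\longrightarrow H^*(\mathrm{Fl}_3).$$
A class of degree $k$ in these three terms contributes to $\tilde H_i(E)$ with $i=7-k$, $10-k$ and $11-k$ respectively. Up to sign, each map is the pullback times the Euler class of the relative tangent bundle.

Let $z_1,z_2,z_3$ be the Chern classes of the three tautological lines. The images in $H^2(\mathrm{Fl}_3)$ and $H^4(\mathrm{Fl}_3)$ are spanned by $z_2-z_3$, $z_1-z_2$ and by $z_1(z_2-z_3)$, $z_3(z_1-z_2)$. Both have index three. The top classes form the complex $\Z\to\Z^2\to\Z$ with maps $(3,3)$ and $(2,-2)$. This gives the groups listed in the Introduction. In particular $H_5(E)=\Z_2$, in agreement with Theorem \ref{first}.
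\end{example}

\section*{Appendix: A rational homology class}

We use the following results of Deligne \cite[5.3.5, 8.2.4, 8.2.7, 8.3.5]{De}, with rational coefficients throughout.
\begin{itemize}
\item[(a)] The \v Cech nerve of a proper surjective map has the cohomology of the target.
\item[(b)] For a simplicial projective variety $Z_\bullet$, the spectral sequence with first page $H^q(Z_p)$, converging to $H^{p+q}(Z_\bullet)$, is one of mixed Hodge structures. The weights of $H^q(Z_p)$ are at most $q$.
\item[(c)] Let $Z$ be a closed subvariety of a smooth projective variety $Y$, and $\tilde Z\to Z$ a resolution. A class in $H^*(Y)$ that vanishes on $\tilde Z$ vanishes on $Z$.
\end{itemize}

\begin{teo}\label{rational}
For all $m,n\geq2$ we have $H_{cN-1}(E;\Q)\neq0$.
\end{teo}

\begin{proof}
The set $\M_{N-1,0}$ is the cone over the compact set $K$ of states whose kernel contains a point of $X$. Put $w=Nd$. By Lemma \ref{duality} it suffices to show that $H^{w+N-2}(K)\neq0$.

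Let $Z_p\subseteq X^{p+1}$ be the variety of tuples that do not span $V$. The map $\{(A,x)\in K\times X\mid Ax=0\}\to K$ is proper and surjective. The $p$-th term of its \v Cech nerve projects onto $Z_p$ with compact convex fibres. So $H^*(K)=H^*(Z_\bullet)$ by (a). Note that $Z_p=X^{p+1}$ for $p\leq N-2$.

Choose a homogeneous basis $a_0=1,a_1,\ldots,a_{N-1}$ of $H^*(X)$. The degrees are even, and by Poincar\'e duality their sum is $w$. Consider
\begin{align*}
\eta&=\det(\pr_j^*a_i)_{1\leq i,j\leq N-1}\in H^w(X^{N-1}),\\
\omega&=\det(\pr_j^*a_i)_{0\leq i,j\leq N-1}\in H^w(X^N).
\end{align*}
Expanding along the first row shows that $\omega$ is the simplicial coboundary of $\eta$. By the K\"unneth formula, $\omega\neq0$.

We claim that $\omega$ vanishes on $Z_{N-1}$. Let $T$ be the diagonal torus of $GL_m\times GL_n$. Lift the $a_i$ to equivariant classes, and let $\omega_T$ be the corresponding determinant. The fixed points of $T$ in $X$ are the $N$ coordinate lines, which are independent. So every fixed point of $Z_{N-1}$ has two equal entries, and $\omega_T$ restricts to zero there. Take a $T$-equivariant projective resolution $\tilde Z\to Z_{N-1}$ \cite{Ko}. Since $\tilde Z$ is smooth and projective, its equivariant cohomology injects into that of its fixed locus \cite{GKM}. So $\omega_T$, and hence $\omega$, vanishes on $\tilde Z$. The claim follows from (c).

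Consider now the graded piece of weight $w$ of the spectral sequence in (b). The class $\eta$ lies in position $(N-2,w)$, and its first differential is $\omega|_{Z_{N-1}}=0$. Its higher differentials land in rows $q<w$, which have no part of weight $w$. It is not in the image of the first differential, since its coboundary in $H^w(X^N)$ is nonzero. It is not hit by a higher differential either: for $q>0$ the complex $H^q(X^{\bullet+1})$ is exact, so the second page vanishes for $p\leq N-3$ and $q>0$. Therefore $\eta$ survives, and $H^{w+N-2}(Z_\bullet)\neq0$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{first} and \ref{rational} apply without change to the states on $\C^{n_1}\otimes\cdots\otimes\C^{n_k}$ that are not fully separable. In that case $N=\prod n_i$, $d=\sum(n_i-1)$, $c=N-1-d$ and $\delta=d!/\prod(n_i-1)!$.
\end{remark}

\end{document}
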